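\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\HS}{\mathscr H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Capa}{Cap}

\title{{\bf The $L^2$-Dirichlet Form on Riemannian Path and Loop Spaces
via Bochner's Formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
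We give a short proof of the theorem of R\"ockner, Wu, Zhu and Zhu that the
$L^2$-gradient form on the path or loop space of a compact Riemannian manifold is
closable and that its closure is a quasi-regular Dirichlet form. This theorem yields
martingale solutions of the manifold-valued stochastic heat equation for which the
Wiener or Brownian bridge measure is invariant. We deduce closability from one
application of Bochner's formula on the manifold. The proof uses no integration by
parts on path space, no stochastic parallel transport and no small-time heat kernel
estimate. It covers pinned and free paths and loops at the same time.
\end{abstract}

\noindent Keywords: Stochastic heat equation; Quasi-regular Dirichlet form;
Closability; Bochner's formula

\section{Introduction}

The stochastic heat equation with values in a Riemannian manifold $M$ describes the
motion of a random string. Funaki \cite{Fun92} solved it for regular noise, and Hairer
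\cite{Hai16} obtained local solutions for space-time white noise. Formally the equation
is the Langevin dynamics of the energy of the string, so a Wiener or Brownian bridge
measure $\mu$ is a natural candidate for a reversible law. R\"ockner, Wu, Zhu and Zhu
\cite{RWZZ} turned this into a construction. They considered the form
\[
\E(F,G)=\frac12\int\!\!\int_0^1\la DF(\gamma)(s),DG(\gamma)(s)\ra\,\dd s\,\mu(\dd\gamma),
\]
where $D$ is the gradient for the $L^2$-metric on paths. Their main theorem states that,
for compact $M$, this form is closable and its closure is a quasi-regular Dirichlet
form. The associated diffusion is their martingale solution.

The difficult point is closability. In \cite{RWZZ}, as in the earlier work of Driver and
R\"ockner \cite{DR92} on the Ornstein--Uhlenbeck form, it is derived from an integration
by parts formula along vector fields built by stochastic parallel transport. Pinned
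paths use Driver's formula \cite{Dri92}. Pinned loops use its bridge version
\cite{Dri94}, which involves the Hessian of the logarithm of the heat kernel down to
time zero. The free spaces use further versions, such as \cite{FW05}. The later work
we know of follows the same route. Chen, Wu, Zhu and Zhu \cite{CWZZ} reach non-compact
manifolds and infinite strings with a localized integration by parts formula, and Wu and
Wen \cite{WW26} treat Gaussian path spaces in this way.

Our observation is that closability needs much less than an integration by parts
formula. For a smooth function $\phi$ on $(0,1)\times M$ with compact support, put
$\ell_\phi(\gamma)=\int_0^1\phi(s,\gamma_s)\dd s$. It is enough to know that
\begin{equation}\label{intro}
2\E(F,\ell_\phi)\le \|F\|\,\|DF\|+C_\phi\,(1+\|F\|^2)
\end{equation}
for all cylinder functions $F$, where the norms are $L^2$-norms. To prove
\eqref{intro}, we represent the martingale of $F$ by a solution $u$ of a backward heat
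equation, apply Bochner's formula to $u-\phi$, and discard the Hessian term. Since
$\phi$ vanishes near both ends of the time interval, the boundary conditions of the
string play no role. We therefore obtain the theorem for every mixture of Brownian
bridges, which includes the four cases of \cite{RWZZ}. Quasi-regularity is also
shortened. The squared tails of an orthogonal expansion of the path are cylinder
functions, and they tend to zero in the form norm by bounded convergence. No lattice
operations or Ces\`aro means are then needed.

The ingredients have the following origins. Estimating $|\nabla u|^2$ with a cut-off is
Bernstein's method, used here as in Bakry--\'Emery \cite{BE85}. The closest computations
we know are those of Haslhofer and Naber \cite{HN}, who proved a Bochner formula for
martingales on path space and used it to characterize Ricci bounds, and of Baudoin,
Gordina and Mariano \cite{BGM}, who proved gradient bounds for Brownian motion coupled
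with an additive functional. The passage from a one-sided estimate to closability is
modelled on the proof that a densely defined accretive operator is closable
\cite[Chapter V, \S3]{Kato}. Multiplication by a second cylinder function is standard,
and so is the scheme of proving tightness by functions of vanishing energy; see
\cite{RS92,DR92,RWZZ}.

Section 2.1 contains the statements and all the proofs, for a general mixture of
bridges. In Section 2.2 we read off the pinned and free path and loop spaces. The
functional inequalities and conjectures in Sections 3 and 4 of \cite{RWZZ} are separate
matters and are not discussed here.

\section{Construction of the Dirichlet form}

\subsection{Dirichlet form for a mixture of Brownian bridges}

As in \cite[Section 2]{RWZZ}, $M$ is a compact connected Riemannian manifold without
boundary. Let $\rho$ be its distance and $p_t$ the heat kernel of $\frac12\Delta$. Let
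$\PP_{x,y}$ be the law on $W(M)=C([0,1];M)$ of the Brownian bridge from $x$ to $y$. We
use only its description as a Doob transform \cite[Section 5.4]{H02}: for $s<1$ the
coordinate process $\gamma_s$ is a diffusion started at $x$, with space-time generator
\begin{equation}\label{gen}
\LL_0=h^{-1}\big(\partial_s+\tfrac12\Delta\big)h=\partial_s+\tfrac12\Delta+b,
\qquad h(s,z)=p_{1-s}(z,y),\quad b=\nabla\log h .
\end{equation}
The heat kernel is smooth and positive. So for each $T<1$ the vector field $b$ and its
derivatives are bounded on $[0,T]\times M$, uniformly in $y$. We fix an arbitrary
probability measure $\nu$ on $M\times M$ and set
\[
\mu=\int_{M\times M}\PP_{x,y}\,\nu(\dd x,\dd y).
\]

The state space $\bE$ consists of the measurable maps $[0,1]\to M$, modulo equality
almost everywhere, with the distance
$\tilde d(\gamma,\eta)=(\int_0^1\rho(\gamma_s,\eta_s)^2\dd s)^{1/2}$. Choose any smooth
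embedding $M\subset\R^q$, with coordinate functions $\psi^1,\dots,\psi^q$. Since $\rho$
is comparable to the Euclidean distance, $\bE$ is a closed bounded subset of
$\bH=L^2([0,1];\R^q)$ and carries the induced topology. The inclusion $W(M)\to\bE$ is a
continuous injection of Polish spaces. Hence $\mu$ is a Borel measure on $\bE$ and
$L^2(\bE;\mu)=L^2(W(M);\mu)$.

Write $\ell_g(\gamma)=\int_0^1g(s,\gamma_s)\dd s$. The algebra $\F C_b^1$ of cylinder
functions consists of all
\begin{equation}\label{cyl}
F=f(\ell_{g_1},\dots,\ell_{g_m}),
\end{equation}
where $f\in C^1(\R^m)$, and each $g_j$ and its gradient $\nabla g_j$ along $M$ are
continuous on $[0,1]\times M$. The arguments of $f$ stay in a compact set, so requiring
$f\in C_b^1$ gives the same class. These functions are bounded and continuous on $\bE$.
Fix an orthonormal basis $\{e_k\}$ of $\bH$ made of continuous functions. The coordinates
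$\la\gamma,e_k\ra_{\bH}$ belong to $\F C_b^1$, separate points and generate the Borel
$\sigma$-field. In particular $\F C_b^1$ is dense in $L^2(\bE;\mu)$.

The $L^2$-gradient of \eqref{cyl} is
\[
DF(\gamma)(s)=\sum_{j=1}^m\partial_jf\big(\ell_{g_1}(\gamma),\dots,\ell_{g_m}(\gamma)\big)
\,\nabla g_j(s,\gamma_s).
\]
It is a bounded element of the Hilbert space $\HS$ of fields
$\Phi(\gamma)(s)\in T_{\gamma_s}M$ that are square integrable for $\dd s\,\mu(\dd\gamma)$.
We write $\|\cdot\|$ for the norms of both $L^2(\bE;\mu)$ and $\HS$, and define
\[
\E(F,G)=\tfrac12\la DF,DG\ra_{\HS},\qquad
\Gamma(F)(\gamma)=\int_0^1|DF(\gamma)(s)|^2\dd s .
\]
As usual, $\E_1(F,F)=\E(F,F)+\|F\|^2$.

\begin{thm}\label{main}
The form $(\E,\F C_b^1)$ is well defined and closable on $L^2(\bE;\mu)$. Its closure
$(\E,\D(\E))$ is a local, quasi-regular Dirichlet form.
\end{thm}

The general theory of Dirichlet forms then provides the martingale solution.

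\begin{thm}\label{process}
There is a conservative diffusion $((X_t)_{t\ge0},(\mathbf P^z)_{z\in\bE})$ on $\bE$
that is properly associated with $(\E,\D(\E))$ and has $\mu$ as a reversible measure.
Let $F\in\D(\E)$ be taken in a quasi-continuous version. Then for all $z$ outside a
properly exceptional set,
\begin{equation}\label{fuk}
F(X_t)-F(X_0)=M^F_t+N^F_t\qquad\mathbf P^z\text{-a.s.}
\end{equation}
Here $M^F$ is a martingale with quadratic variation $\int_0^t\Gamma(F)(X_r)\dd r$, and
$N^F$ is a continuous additive functional of zero energy (hence of zero quadratic
variation). If $F$ lies in the domain of the generator $L$ of $\E$, then
$N^F_t=\int_0^tLF(X_r)\dd r$.
\end{thm}

As always in this theory, the exceptional set is attached to the chosen version of $F$.
The proofs of both theorems follow the next lemma, in which $DF$ may be computed from
any representation \eqref{cyl}.

\begin{lem}\label{key}
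For every $\phi\in C_c^\infty((0,1)\times M)$ there is a constant $C_\phi$ such that
\begin{equation}\label{est}
\la DF,D\ell_\phi\ra_{\HS}\le\|F\|\,\|DF\|+C_\phi\,(1+\|F\|^2),\qquad F\in\F C_b^1 .
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat $\mu=\PP_{x,y}$ with a constant independent of $x$ and $y$. The
general case follows by integrating against $\nu$ and using the Cauchy--Schwarz
inequality. We may also assume that $f$ is a polynomial and that
$g_j\in C_c^\infty((0,1)\times M)$. Indeed, approximate $f$ in $C^1$ on a large cube, and
approximate $g_j$ together with $\nabla g_j$ boundedly and pointwise on $(0,1)\times M$.
Both sides of \eqref{est} pass to the limit.

Fix $\chi\in C_c^\infty(0,1)$, depending only on $\phi$, with $0\le\chi\le1$ and
$\chi\phi=\phi$. Then choose $T<1$ such that $\chi$ and all $g_j$ vanish for $s\ge T$.

\medskip\noindent\emph{Step 1: the backward equation.}
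Put $A_s=(\int_0^sg_j(r,\gamma_r)\dd r)_{j\le m}$, so that $F=f(A_T)$. The process
$Z_s=(s,\gamma_s,A_s)$, $s\le T$, stays in a compact subset of $[0,T]\times M\times\R^m$.
Its generator, acting on functions of $(s,z,a)$, is
\[
\LL=\LL_0+\sum_jg_j\,\partial_j,\qquad \partial_j=\partial/\partial a_j .
\]
By It\^o's formula, $w(Z_s)-\int_0^s\LL w(Z_r)\dd r$ is a martingale for every smooth
$w$. With the notation $I(w)=\EE\int_0^Tw(Z_s)\dd s$, this gives
\begin{equation}\label{dynkin}
I(\LL w)=\EE\,w(Z_T)-\EE\,w(Z_0).
\end{equation}

There is a smooth $u$ with $\LL u=0$ and $u(T,z,a)=f(a)$. To find it, write
$u=\sum_{|\alpha|\le\deg f}u_\alpha(s,z)a^\alpha$. The equation expresses
$\LL_0u_\alpha$ in terms of the coefficients of degree $|\alpha|+1$. By \eqref{gen} this
is an inhomogeneous backward heat equation for $hu_\alpha$ on $[0,T]\times M$ with
smooth data. We solve these equations in order of decreasing degree.

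Since $\partial_j$ commutes with $\LL$, the process $\partial_ju(Z_s)$ is a martingale
with final value $\partial_jf(A_T)$. So the vector field
$\Psi=\sum_j\partial_ju\,\nabla g_j$ satisfies $\Psi(Z_s)=\EE[DF(s)\mid\F_s]$, where
$(\F_s)$ is the filtration of $\gamma$. Consequently
\begin{equation}\label{three}
I(\la\nabla\phi,\Psi\ra)=\la DF,D\ell_\phi\ra_{\HS},\qquad
I(|\Psi|^2)\le\|DF\|^2,\qquad I(|\nabla u|^2)\le\|F\|^2 .
\end{equation}
The second relation is Jensen's inequality. The third is \eqref{dynkin} for $w=u^2$,
because $\LL(u^2)=|\nabla u|^2$.

\medskip\noindent\emph{Step 2: Bochner's formula.}
Let $v=u-\phi$. Then $\partial_jv=\partial_ju$, and $\LL v=-\LL_0\phi$ does not depend
on $F$. Apply Bochner's formula
\[
\tfrac12\Delta|\nabla v|^2=|\Hess v|^2+\Ric(\nabla v,\nabla v)+\la\nabla v,\nabla\Delta v\ra
\]
to the second-order part of $\LL$, and the product rule to the first-order part. The
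result is
\begin{align*}
\LL|\nabla v|^2={}&|\Hess v|^2+\Ric(\nabla v,\nabla v)-2\la\nabla_{\nabla v}b,\nabla v\ra\\
&+2\la\nabla v,\nabla\LL v\ra-2\la\nabla v,\Psi\ra .
\end{align*}
On the support of $\chi$, the quantities $\chi'$, $\Ric$, $\nabla b$, $\nabla\phi$ and
$\nabla\LL v$ are bounded by a constant that depends only on $M$ and $\phi$. Drop
$|\Hess v|^2$ and use $\chi\nabla v=\chi\nabla u-\nabla\phi$. We obtain
\[
\LL\big(\chi|\nabla v|^2\big)\ge 2\la\nabla\phi,\Psi\ra-2|\nabla u|\,|\Psi|-C\,(1+|\nabla u|^2),
\]
with $C$ independent of $F$, $T$, $x$ and $y$. Now apply $I$. The left side gives $0$ by
\eqref{dynkin}, since $\chi(0)=\chi(T)=0$. By \eqref{three} and the Cauchy--Schwarz
inequality, the right side gives at least
\[
2\la DF,D\ell_\phi\ra_{\HS}-2\|F\|\,\|DF\|-C\,(1+\|F\|^2).
\]
This proves \eqref{est}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\bf $(a)$ Closability.}
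Suppose that $F_n\in\F C_b^1$, $F_n\to0$ in $L^2(\bE;\mu)$ and $DF_n\to\Phi$ in $\HS$.
For $G\in\F C_b^1$ we have $GF_n\to0$ and $D(GF_n)=G\,DF_n+F_n\,DG\to G\Phi$. Applying
Lemma \ref{key} to $GF_n$ and letting $n\to\infty$ gives
\[
\la G\Phi,D\ell_\phi\ra_{\HS}\le C_\phi\qquad\text{for all }G\in\F C_b^1 .
\]
The left side is linear in $G$ and bounded above, so it vanishes. Since $\F C_b^1$ is
dense in $L^2(\bE;\mu)$,
\[
\int_0^1\la\Phi(\gamma)(s),\nabla\phi(s,\gamma_s)\ra\,\dd s=0\qquad
\text{for $\mu$-a.e. }\gamma .
\]
Take $\phi(s,z)=\eta(s)\psi^i(z)$, with $\eta$ in a countable subset of $C_c^\infty(0,1)$
that is dense in $L^2(0,1)$. The vectors $\nabla\psi^i$ span every tangent space, so
$\Phi=0$. For a constant sequence $F_n$, this shows that $DF$ depends only on the
$\mu$-class of $F$. Thus $D$ and $\E$ are well defined and closable. We keep the
notation $D$ for the closure.

\medskip\noindent{\bf $(b)$ Dirichlet property and locality.}
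Let $\theta\in C^1(\R)$ have bounded derivative. The chain rule
$D\theta(F)=\theta'(F)DF$ extends from $\F C_b^1$ to $\D(\E)$. Hence smooth contractions
do not increase $\E$, and $\E$ is a Dirichlet form \cite[Section I.4]{MR92}. For
$\theta_n(r)=n^{-1}\arctan(nr)$ we have $\theta_n(F)\to0$ and
$D\theta_n(F)\to1_{\{F=0\}}DF$. Since $D$ is closed, $DF=0$ a.e.\ on $\{F=0\}$. So
$\E(F,G)=0$ whenever $FG=0$, and $\E$ is local.

\medskip\noindent{\bf $(c)$ Quasi-regularity.}
The domain has a dense subset of continuous functions, and countably many of them
separate points. By \cite[Definition IV.3.1 and Theorem III.2.11]{MR92} it remains to
find increasing compact sets $K_k\subset\bE$ with $\Capa(\bE\setminus K_k)\to0$. Here,
for an open set $O$,
\[
\Capa(O)=\inf\{\E_1(w,w):w\in\D(\E),\ w\ge1\text{ a.e. on }O\}.
\]
Let $\Pi_n$ be the orthogonal projection of $\bH$ onto the span of $e_1,\dots,e_n$. The
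function
\[
r_n(\gamma)=\|\gamma-\Pi_n\gamma\|_{\bH}^2
=\int_0^1|\gamma_s|^2\dd s-\sum_{k\le n}\la\gamma,e_k\ra_{\bH}^2
\]
belongs to $\F C_b^1$, and
$Dr_n(\gamma)(s)=2\sum_i(\gamma-\Pi_n\gamma)^i(s)\,\nabla\psi^i(\gamma_s)$. Therefore
$\Gamma(r_n)\le Cr_n$, with $C$ independent of $n$. The $r_n$ are uniformly bounded on
$\bE$ and tend to $0$ pointwise, so $\E_1(r_n,r_n)\to0$. Choose $n_j$ with
$\E_1(r_{n_j},r_{n_j})^{1/2}\le4^{-j}$, and set
\[
K_k=\{\gamma\in\bE: r_{n_j}(\gamma)\le2^{-j}\text{ for all }j\ge k\},\qquad
w_k=\sum_{j\ge k}2^jr_{n_j}.
\]
The set $K_k$ is closed. For every $j\ge k$ it lies within distance $2^{-j/2}$ of the
bounded finite-dimensional set $\Pi_{n_j}\bE$, so it is compact. The series $w_k$
converges in $\D(\E)$, and $w_k\ge1$ a.e.\ off $K_k$. Hence
$\Capa(\bE\setminus K_k)\le\E_1(w_k,w_k)\le4^{1-k}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{process}]
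A local quasi-regular Dirichlet form has a properly associated process whose paths are
continuous up to the lifetime \cite[Theorems IV.3.5 and V.1.11]{MR92}. Since
$1\in\D(\E)$ and $\E(1,1)=0$, the symmetric semigroup of $\E$ fixes $1$. So $\mu$ is
reversible, and the lifetime is infinite for quasi-every starting point. Turning the
points of a properly exceptional set into traps makes it infinite for every starting
point.

Formula \eqref{fuk} and the assertions on $N^F$ are Fukushima's decomposition; see
\cite[Section 5.2]{FOT}, and \cite[Section VI.2]{MR92} for quasi-regular forms. For
$F,G\in\F C_b^1$ the product rule gives
\[
2\E(F,FG)-\E(F^2,G)=\int G\,\Gamma(F)\,\dd\mu .
\]
By \cite[Theorem 5.2.3]{FOT}, this says that the Revuz measure of $\la M^F\ra$ is
$\Gamma(F)\mu$. Both measures depend continuously on $F\in\D(\E)$ in total variation, so
they agree for every $F\in\D(\E)$. This is the stated formula for the quadratic
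variation.
\end{proof}

\subsection{Dirichlet form on pinned and free path/loop space}

Let $o\in M$ and let $\sigma$ be a probability measure on $M$. The four reference
measures of \cite{RWZZ} arise from the following laws of the endpoints.
\[
\begin{array}{l|ll}
\nu(\dd x,\dd y)&\text{paths}&\text{loops}\\\hline
\text{pinned}&\delta_o(\dd x)\,p_1(o,y)\dd y&\delta_o(\dd x)\,\delta_o(\dd y)\\
\text{free}&\sigma(\dd x)\,p_1(x,y)\dd y&\sigma(\dd x)\,\delta_x(\dd y)
\end{array}
\]
In \cite{RWZZ} the state space is the $\tilde d$-closure of the corresponding path or
loop space. This closure is $\bE$ in all four cases, because step functions are dense in
$\bE$ and each of them is a $\tilde d$-limit of continuous paths with prescribed
endpoints. The gradient in \cite{RWZZ} is $U_s^{-1}DF(\gamma)(s)$, where $U_s$ is the
stochastic horizontal lift. Since $U_s$ is an isometry, it defines the same $\E$ and
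$\Gamma$.

Thus Theorems \ref{main} and \ref{process} contain \cite[Theorems 2.2--2.4]{RWZZ} and
their versions for loop space and free path/loop space in
\cite[Sections 2.2 and 2.3]{RWZZ}. The $C^1$ density assumed there for $\sigma$ is not
needed.

\begin{Remark}
Multiplying $\mu$ by a density that is bounded above and away from zero replaces the
norms of $L^2(\bE;\mu)$ and $\HS$ by equivalent ones. So part $(a)$ of the proof of
Theorem \ref{main} remains true, and the rest of the argument applies unchanged. In
particular, both theorems hold for the measure
$\exp(-\frac16\int_0^1\Scal(\gamma_s)\dd s)\,\mu(\dd\gamma)$ of
\cite[Remark 2.5(iii)]{RWZZ}.
\end{Remark}

\end{document}
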